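# The link of a divide and the link of a plane curve singularity

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. Real deformations and their critical points
3. The link and the ribbon surface of a divide
4. Flat ellipsoids
5. The shell is a product. Proof of Theorem 1
6. The Milnor fiber in the ball. Proof of Theorem 2

## 1. Introduction

The local topology of a plane curve singularity $S$ is encoded by its link $L(S)$ in a small $3$-sphere. A real morsification of $S$ produces a system $P$ of immersed curves in a disk, called a divide [AC1], [G-Z]. The tangent vectors to $P$ define a second link $L(P)$ in the same sphere. The main theorem of A'Campo's paper [AC2], Theorem 2 there, says that the two links are equivalent. We give a short direct proof.

The proof in [AC2] compares two fibrations. It needs the fibration theorem for links of connected divides and the computation of their monodromy, both carried out in [AC3]. It also needs a model of the Milnor fiber and the Picard–Lefschetz description of the monodromy of $S$. This theory is surveyed in [AC-P]. We use none of it, not even the fact that $L(S)$ is fibered.

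Sections 2 and 3 contain the definitions, a preparatory lemma and the statements. In section 4 we flatten the Milnor ball onto its real disk. The deformed curve $g=0$ cuts the boundary of the flat ball in a copy of $L(P)$. The main observation is that at every other point of this boundary one can move outwards while increasing $|g|$. In section 5 we deduce that a flow along which $|g|$ never decreases carries $L(P)$ to $L(S)$, and this completes the proof.

Section 6 is a supplement. The same flow shows that the ribbon surface of $P$ is isotopic to the Milnor fiber inside the ball. This is the embedded form of [AC2, Theorem 1], which Leviant and Shustin raise as a question in [L-S, Section 3].

Several ingredients come from earlier work. The count of critical points in Lemma 1 is classical [AC1], [L-S, Lemma 3]. The cobordism between the two links is introduced in [AC2, Section 3], and flat ellipsoids are used in [AC3, §4] to cut divide links out of complex curves. Vector fields that point outwards and increase the modulus of a function are a device of Milnor [M]. Behind the argument is Lefschetz's picture of the ball as a neighborhood of a fiber with its thimbles; see [C] for a symplectic version. Finally, [AC2, Section 6] reports that B. Perron proved the triviality of the cobordism by means of holomorphic convexity. We have not seen his proof. The plan of trivializing the cobordism thus belongs to A'Campo and Perron. What we add is the elementary way of doing so in Lemmas 3 and 4.

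## 2. Real deformations and their critical points

We write points of $\mathbb C^2$ as $z=x+iu$ with $x,u\in\mathbb R^2$, and $\langle\,,\rangle$ for the real scalar product. Let $B_\rho$ be the closed ball of radius $\rho$ about $0$, and $D_\rho=B_\rho\cap\mathbb R^2$. Balls of different radii are identified by homothety. A holomorphic function or chart is *real* if it commutes with conjugation.

A *divide* is the image of a generic relative immersion of a nonempty compact $1$-manifold in a disk. It is transverse to the boundary circle, and its only multiple points are transverse interior double points, the *crossings*.

Let $f$ be a real holomorphic germ with $f(0)=0$ and with an isolated singularity $S$ of Milnor number $\mu$ at $0$. Let $B_\rho$ be a Milnor ball: $f$ is defined near $B_\rho$, and $0$ is a regular value of $f|\partial B_s$ for $0<s\le\rho$. The link of $S$ is $L(S)=f^{-1}(0)\cap\partial B_\rho$.

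A *real morsification* is a smooth family $f_t$, $t\in[0,1]$, of real holomorphic functions near $B_\rho$, with $f_0=f$, that has the following property. For $t>0$ the sets $f_t^{-1}(0)\cap D_\rho$ form a smooth family of divides, with $r$ immersed intervals and $\delta$ crossings, where
$$\mu=2\delta-r+1. \tag{1}$$
Any one of these divides is a *divide for $S$*. This covers the deformations of [AC2], where all branches of $S$ are real. Since we allow immersed circles, it also covers the morsifications of singularities with nonreal branches in [L-S] and [PC].

We are free to decrease $\rho$, and then $t$. Indeed, let $\rho'<\rho$. For small $t$ the zero level of $f_t$ is regular and transverse along all the spheres $\partial B_s$, $\rho'\le s\le\rho$. Its real part then has no crossing in the corresponding annulus and is transverse to the circles $\partial D_s$. So the sets $f_t^{-1}(0)\cap D_s$ form a smooth family of divides.

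Let $\Omega\subset\mathbb C^2$ be a compact domain with smooth boundary. We call a holomorphic function $g$ *tame on $\partial\Omega$* if:

**(T1)** $0$ is a regular value of $g|\partial\Omega$;

**(T2)** at each point of $\partial\Omega$ where $g\ne0$, the function $|g|$ has positive derivative along some vector pointing strictly out of $\Omega$.

Condition (T2) fails at such a point exactly when $\nabla|g|^2$ is a nonpositive multiple of the outward normal.

We use two standard facts from singularity theory.

- *Curve selection.* Suppose that $0$ lies in the closure of a set defined near $0$ by finitely many real analytic equations and strict inequalities. Then there is a real analytic arc $\gamma$ with $\gamma(0)=0$ and with $\gamma(s)$ in the set for small $s>0$. See [M, Lemma 3.1] for polynomials and [Ł] in general.
- *Conservation of $\mu$.* If $0$ is the only critical point of $f$ in a closed ball about $0$, then every sufficiently small holomorphic perturbation of $f$ has $\mu$ critical points in that ball, counted with positive multiplicities. Multiplicity one means nondegenerate [M, §7 and Appendix B].

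**Lemma 1.** *For $\rho$ small enough, and then for $t>0$ small enough, the function $g=f_t$ has the following properties.*

*(a) It is tame on $\partial B_\rho$ and on $\partial B_{2\rho}$, and so is $f_s$ for $0\le s\le t$.*

*(b) Its critical points in $B_{2\rho}$ are nondegenerate and lie in the interior of $D_\rho$. Each is either a saddle of $g|D_\rho$ with value $0$, or a positive local maximum of $|g|$ on $D_\rho$.*

**Proof.** (a) Near $0$ the gradient of $|f|^2$ vanishes only where $f=0$. Suppose that (T2) fails for $f$ on arbitrarily small spheres. Curve selection gives an arc from $0$ along which $\nabla|f|^2$ is a negative multiple of $z$. Along this arc $|f|^2$ and $|z|^2$ are analytic, vanish at the start and are positive afterwards. Both therefore have positive derivative for small positive values of the parameter, a contradiction. So $f$ is tame on all small spheres.

We have $d|g|^2=2\operatorname{Re}(\bar g\,dg)$. Hence (T1) or (T2) fails at a point $z$ of a sphere about $0$ exactly when $dg_z$ vanishes on the complex line orthogonal to $z$ and
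$$\overline{g(z)}\,dg_z(z)\in(-\infty,0].$$
This is a closed condition on $(z,g(z),dg_z)$. By compactness, tameness on the two spheres persists for small $t$.

(b) The divide $P=g^{-1}(0)\cap D_\rho$ is a nonempty plane graph of Euler characteristic $r-\delta$. So $\mathbb R^2\setminus P$ has at least $\delta-r+1$ bounded components, all in the interior of $D_\rho$. In each of them $|g|$ attains a positive maximum. Together with the $\delta$ crossings this gives at least $\mu$ distinct critical points, by (1). By conservation of $\mu$ there are no others, and all are nondegenerate. In particular the crossings are saddles. ∎

We fix such $\rho$ and $t$, and put
$$g=f_t,\quad B=B_\rho,\quad B'=B_{2\rho},\quad D=D_\rho,\quad C=g^{-1}(0)\cap B',\quad P=C\cap D.$$

## 3. The link and the ribbon surface of a divide

Following [AC2], put
$$R(P)=\{x+iu\in B\mid x\in P,\ u\text{ is tangent to a branch of }P\text{ at }x\},$$
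$$L(P)=R(P)\cap\partial B.$$
A local branch $\gamma$ of $P$ gives a sheet of $R(P)$, parametrized and oriented by $(s,\tau)\mapsto\gamma(s)+i\tau\gamma'(s)$. At a real point, the oriented tangent plane of a sheet is a complex line with its complex orientation.

The sheets are transverse to $\partial B$. Where $u\ne0$ the vector $iu$ is tangent to the sheet and not to the sphere, and where $u=0$ we use that $P$ is transverse to $\partial D$. Two sheets meet only at a crossing of $P$.

So $R(P)$ is a *nodal surface*: a compact oriented surface, properly immersed in $B$ and transverse to $\partial B$, whose only multiple points are positive transverse double points in the interior. Its boundary is the oriented link $L(P)$. A smooth family of divides gives a smooth family of nodal surfaces, hence an isotopy of links. The choices made in section 2 are therefore harmless.

**Theorem 1** (A'Campo). *Let $P$ be a divide for an isolated plane curve singularity $S$. Then there is a diffeomorphism of pairs*
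$$(\partial B,L(P))\longrightarrow(\partial B,L(S))$$
*that preserves the orientations of the sphere and of the links.*

The *ribbon surface* $F(P)$ is obtained by smoothing the double points of $R(P)$. At each of them take a smooth chart $w=(w_1,w_2)$ in which the two oriented sheets are the complex coordinate axes. Replace $w_1w_2=0$ by $w_1w_2=\tau\chi(w)$, where $\chi$ is a bump function equal to $1$ near $0$ and $\tau>0$ is small.

**Theorem 2.** *The pair $(F(P),L(P))$ is isotopic in $(B,\partial B)$ to the Milnor fiber of $S$ with its boundary.*

The proofs are in sections 5 and 6.

## 4. Flat ellipsoids

For $0<\varepsilon\le1$ put $\sigma_\varepsilon(x+iu)=x+i\varepsilon u$ and
$$E_\varepsilon=\sigma_\varepsilon(B)=\{x+iu\mid |x|^2+\varepsilon^{-2}|u|^2\le\rho^2\}.$$
By Lemma 1(b), all critical points of $g$ in $B'$ lie in the interior of $E_\varepsilon$.

**Lemma 2.** *The surfaces $C_\varepsilon=B\cap\sigma_\varepsilon^{-1}(C)$, for small $\varepsilon>0$, together with $C_0=R(P)$, form a smooth family of nodal surfaces. In particular, for small $\varepsilon$, the function $g$ satisfies (T1) on $\partial E_\varepsilon$, and the oriented pair $(\partial E_\varepsilon,C\cap\partial E_\varepsilon)$ is diffeomorphic to $(\partial B,L(P))$.*

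**Proof.** Since $D$ is compact, it is enough to consider points $x+iu\in B$ with $x$ near a given $p\in D$. If $g(p)\neq0$, none of them lies on $C_\varepsilon$ for small $\varepsilon$. Otherwise, near $p$, the function $g$ is a real submersion or the product of the two coordinates of a real chart. Let $h$ be this submersion or one of the two coordinates. The corresponding sheet of $C_\varepsilon$ is the zero set of
$$h_\varepsilon(x+iu)=\operatorname{Re}h(x+i\varepsilon u)+i\varepsilon^{-1}\operatorname{Im}h(x+i\varepsilon u).$$
As $\operatorname{Im}h$ vanishes on $\mathbb R^2$, this expression extends smoothly to $\varepsilon=0$, with
$$h_0(x+iu)=h(x)+i\,dh_x(u).$$
The map $h_0$ is a submersion, and its zero set is a sheet of $R(P)$, which is transverse to $\partial B$. So the sheets $h_\varepsilon=0$ vary smoothly and stay transverse to $\partial B$ for small $\varepsilon\ge0$.

If $p$ is a crossing, the two sheets meet only at $p$, for all small $\varepsilon\geq 0$. At real points we have $dh_\varepsilon=dh$. Hence the double points are transverse and positive, and the orientations coming from $C$ tend to that of $R(P)$. ∎

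**Lemma 3.** *For small $\varepsilon$, the function $g$ satisfies (T2) on $\partial E_\varepsilon$.*

**Proof.** Near each point of $D$ there is a real holomorphic chart $w=a+ib$, with $a,b\in\mathbb R^2$, in which $g$ is one of
$$w_1,\qquad w_1w_2,\qquad c\,e^{-w_1^2-w_2^2}\quad(c\in\mathbb R\setminus\{0\}).$$
At a regular point take $g$ as first coordinate. At a critical point use Lemma 1(b), apply the real analytic Morse lemma to $g$ or to $-\log(g/c)$, and complexify. In the three cases $|g|^2$ equals
$$a_1^2+b_1^2,\qquad (a_1^2+b_1^2)(a_2^2+b_2^2),\qquad c^2e^{2|b|^2-2|a|^2}.$$
So in each chart the vector field $\xi=b_1\,\partial/\partial b_1+b_2\,\partial/\partial b_2$ satisfies
$$\xi|g|^2\ge0. \tag{2}$$

Since the chart is real, Taylor's formula gives
$$ib=\tfrac12\big(w(z)-w(\bar z)\big)=dw_z(iu)+O(|u|^2).$$
In the original coordinates $\xi=(dw_z)^{-1}(ib)$. After shrinking the chart we therefore have
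$$|\xi-iu|\le K|u|^2. \tag{3}$$
Cover $D$ by finitely many such charts, with a common constant $K$. Take $\varepsilon$ so small that they cover $E_\varepsilon$ and that $K\varepsilon\rho<1$.

Let $z=x+iu\in\partial E_\varepsilon$ with $g(z)\ne0$. An outward normal at $z$ is $n=\varepsilon^2x+iu$, and $|n|\le\varepsilon\rho$.

If $u=0$, then $z\in\partial B$ and $n$ is an outward normal of $B$ as well, so Lemma 1(a) applies.

If $u\ne0$, take a chart containing $z$. By (3),
$$\langle\xi,n\rangle\ge(1-K\varepsilon\rho)\,|u|^2>0,$$
so $\xi$ points strictly outwards. The point $z$ is not critical for $g$, so $\nabla|g|^2\ne0$ at $z$. By (2), the vector $\xi+\lambda\nabla|g|^2$ has the required properties for small $\lambda>0$. ∎

## 5. The shell is a product. Proof of Theorem 1

Fix $\varepsilon$ as in Lemmas 2 and 3, and put
$$E=E_\varepsilon,\quad W=B'\setminus\operatorname{int}E,\quad M_0=\partial E,\quad M_1=\partial B',$$
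$$A=C\cap W,\quad A_j=A\cap M_j.$$
The function $g$ has no critical point in $W$ and is tame on $M_0$ and $M_1$. We call a vector field *ascending* if it points strictly into $W$ along $M_0$ and strictly out of $W$ along $M_1$, wherever it is defined.

**Lemma 4.** *There is an ascending vector field on $W$, tangent to $A$, all of whose orbits run from $M_0$ to $M_1$. Hence $(W,A)$ is diffeomorphic to $(M_0,A_0)\times[0,1]$.*

**Proof.** On $W\setminus A$ there is an ascending field $X$ with $X|g|^2>0$. Locally such a field is given by the gradient in the interior and by (T2) at the boundary. The conditions are convex, so a partition of unity glues the local fields.

Let $\Delta\subset\mathbb C$ be the closed disk of small radius $\eta$ about $0$, and let $T=W\cap g^{-1}(\Delta)$. By (T1) and Ehresmann's theorem, there is an identification $T=A\times\Delta$ in which $g$ is the second projection and $T\cap M_j=A_j\times\Delta$.

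*The surface $A$ consists of annuli.* Move each point of $W\setminus T$ backwards along $X$ until it meets $M_0\cup T$. It cannot leave through $M_1$. It arrives in bounded time, because $X|g|^2$ has a positive minimum on the compact set $W\cap\{|g|\ge\eta\}$. The arrival time is continuous, because $X$ is transverse to $M_0$ and to $\{|g|=\eta\}$. So $W$ deformation retracts onto $M_0\cup T$. By excision,
$$H_*(A,A_0)\cong H_*(T,T\cap M_0)\cong H_*(M_0\cup T,M_0)\cong H_*(W,M_0)=0.$$
The last group vanishes since $W$ deformation retracts radially onto $M_0$.

Thus each component of the compact oriented surface $A$ contains exactly one circle of $A_0$ and has the homology of a circle. It is an annulus, and its other boundary circle lies in $M_1$. So $A\cong A_0\times[0,1]$.

*The flow.* We now have $T=A_0\times[0,1]\times\Delta$. Let $\ell$ be the coordinate in $[0,1]$, and let $Y=\partial/\partial\ell$. The field $Y$ is ascending on $T$, and $Yg=0$. Extend $\ell$ to a smooth function on $W$. Choose a smooth $\beta:W\to[0,1]$, equal to $1$ near $A$ and supported in $\{|g|<\eta\}$, and put
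$$Z=\beta Y+(1-\beta)X.$$
This field is ascending and tangent to $A$. Moreover
$$Z|g|^2=(1-\beta)\,X|g|^2\ge0.$$
Equality holds only where $\beta=1$, and there $Z\ell=1$. So $Z|g|^2$ is bounded below by a positive constant on the compact set $\{Z\ell\le0\}$. For large $N$ it follows that
$$Z\big(\ell+N|g|^2\big)>0\quad\text{on all of }W.$$
Since $W$ is compact, every orbit reaches the boundary in finite time in both directions. Since $Z$ is ascending, it starts on $M_0$ and ends on $M_1$. Rescaling time on each orbit gives the product structure. ∎

**Proof of Theorem 1.** By Lemma 2, the pair $(\partial B,L(P))$ is diffeomorphic to $(M_0,A_0)$. The flow of Lemma 4 carries $(M_0,A_0)$ to $(M_1,A_1)$. It preserves their orientations as the boundaries of $(E,C\cap E)$ and $(B',C)$. By Lemma 1(a), the links $f_s^{-1}(0)\cap\partial B'$, $0\le s\le t$, form an isotopy of oriented links from $L(S)$ to $A_1$. ∎

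## 6. The Milnor fiber in the ball. Proof of Theorem 2

Call two nodal surfaces *isotopic* if they are joined by a smooth family of nodal surfaces. The usual linearization argument turns diffeomorphisms into isotopies.

**Lemma 5.** *Let $R\subset B$ be a nodal surface and let $\Psi$ be an orientation preserving diffeomorphism of $B$. Then $\Psi(R)$ is isotopic to $R$.*

**Proof.** Choose $p\in\partial B\setminus R$. After composing with a rotation we may assume $\Psi(p)=p$. Identify $B\setminus\{p\}$ with a closed half-space $H\subset\mathbb R^4$ with $0\in\partial H$. After composing with a translation along $\partial H$ we may assume $\Psi(0)=0$.

The diffeomorphisms $y\mapsto s^{-1}\Psi(sy)$ of $H$ join $\Psi$ smoothly to $d\Psi_0$. The group of orientation preserving linear automorphisms of $H$ is connected. So $\Psi|H$ is joined to the identity through diffeomorphisms of $H$. Apply these to the compact set $R\subset H$. ∎

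**Proof of Theorem 2.** By Lemma 4, the pair $(B',C)$ is obtained from $(E,C\cap E)$ by attaching a collar. The two oriented pairs are therefore diffeomorphic. Composing with $\sigma_\varepsilon$, we get an orientation preserving diffeomorphism $(B,C_\varepsilon)\to(B',C)$. By Lemmas 2 and 5, the nodal surfaces $R(P)$ and $C$ are isotopic, once $B'$ is identified with $B$.

Isotopic nodal surfaces have isotopic smoothings. Indeed, the charts at the double points can be chosen smoothly along a family, and one small $\tau$ serves for the whole family. The choice of chart does not matter. After a possible exchange of $w_1$ and $w_2$, a transition germ preserves both oriented axes, and linearization joins it to an element of the connected group $GL_2^+(\mathbb R)\times GL_2^+(\mathbb R)$. Bump functions can be interpolated linearly.

Using charts in which $g=w_1w_2$, we find that $F(P)$ is isotopic to $\{g=\tau\chi\}\cap B'$, where $\chi$ equals $1$ near the crossings. For small $\tau$ the equations
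$$g=\tau\big(s+(1-s)\chi\big),\qquad 0\le s\le1,$$
define an isotopy from this surface to $\{g=\tau\}\cap B'$. Near the crossings the equation does not change, and elsewhere it is a $C^1$-small perturbation of a regular level transverse to $\partial B'$.

Finally, fix $\eta_0>0$ such that every $c$ with $|c|\le\eta_0$ is a regular value of $f|\partial B'$. We may assume that $t$ was chosen so small that, for $0\le s\le t$, the same holds for $f_s|\partial B'$ and $\eta_0$ is a regular value of $f_s|B'$. Move $\tau$ to $\eta_0$ in the disk $|c|\le\eta_0$, avoiding the finitely many critical values of $g$. Then move $s$ from $t$ to $0$. This is an isotopy from $\{g=\tau\}\cap B'$ to the Milnor fiber $\{f=\eta_0\}\cap B'$. ∎

**Remark.** That all saddles lie on the zero level is used only in inequality (2), and it cannot be dropped. For $g=z_1z_2-t$ the real zero set consists of two disjoint arcs. Their link is trivial, whereas the link of the node is the Hopf link.

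**Remark.** In [AC2, Section 6] A'Campo proposes to obtain the isotopy of links, for suitable morsifications, from the transversality of the zero levels to a whole family of flattened balls. We neither prove nor need that statement. The only hypersurfaces used above are two round spheres and one very flat ellipsoid.
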